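# Projective special Kähler geometry from the metric alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mantegazza characterised projective special Kähler (PSK) structures by a line bundle and a cubic tensor, subject to a curvature condition on the bundle, an algebraic equation and a differential equation. We show that in complex dimension at least three, for generic cubics, the pointwise algebraic equation implies the other two conditions. We determine all PSK structures with a given Kähler metric. On a simply connected manifold they form a torus, which can have positive dimension but is a point if the metric is complete. We also prove a sharp negative pinching theorem for complete PSK metrics, and we extend Mantegazza's classification of four-dimensional PSK Lie groups to all locally homogeneous PSK metrics in all dimensions.

## 1. Introduction

Throughout, $(M,g)$ is a connected Kähler manifold of complex dimension $n$ with holomorphic tangent bundle $T$. Locally $g_{i\bar j}=\partial_i\bar\partial_jK$, and $\langle X,Y\rangle=g_{i\bar j}X^i\bar Y^j$. Tensor components refer to unitary frames, and repeated indices are summed. The curvature of a Hermitian holomorphic line bundle $E$ is $\Theta^E_{i\bar j}=-\partial_i\bar\partial_j\log|e|^2$, where $e$ is a holomorphic frame.

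### Known results

In complex notation, the main theorem of [M] reads as follows.

**Theorem** (Mantegazza [M, Theorem 7.6]). *A PSK structure on $(M,g)$ is equivalent to a Hermitian holomorphic line bundle $L$ and a smooth section $C$ of $S^3T^*\otimes L^{-2}$ such that*

$$\Theta^L=g,\tag{L}$$

$$R_{i\bar jk\bar l}=-\delta_{ij}\delta_{kl}-\delta_{il}\delta_{kj}+C_{ikm}\bar C_{jlm},\tag{G}$$

$$\bar\partial C=0\quad\text{and}\quad\nabla C\text{ is totally symmetric}.\tag{D}$$

Here $L$ is associated with Mantegazza's circle bundle, and $C$ is a constant multiple of his deviance. Conditions (G) and (D) are his D1 and D2.

The equations go back to Strominger [St]. Macia and Swann [MS] obtained the characterisation independently for Lie groups. Mantegazza and Saha [MSa] recast it in Hodge theory, and Cortés and Hasegawa [CH] extended it to projective special complex manifolds. In these characterisations the tensor is additional data and a differential condition is assumed.

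In supergravity, (D) is sometimes attributed to Bianchi identities [Lo], but there $C$ comes from a given special structure. In general (G) does not imply (D), as case VI in [M, §10] shows. On the question of uniqueness, [M, §8] compares structures whose tensors differ by a $U(1)$-valued function.

Homogeneous PSK manifolds have been classified under several hypotheses:

* a transitive semisimple group [AC];
* a transitive completely solvable group preserving the special structure ([Ce], corrected in [dWVP]; see also [Co]);
* a left-invariant Kähler metric on a Lie group of real dimension four [M, §10].

For complete metrics, Lu [Lu] proved that $C$ and its derivatives are bounded.

### New results

In §3 we define *regular* cubic forms on a Hermitian vector space by explicit rank conditions.

**Theorem A (existence).**

1. *Let $E$ be any Hermitian holomorphic line bundle, and let $C$ be a holomorphic section of $S^3T^*\otimes E$ satisfying* (G). *Then $\nabla C$ is totally symmetric. If at some point $C$ is not the cube of a linear form, then $\Theta^E=-2g$, so $g$ is locally PSK.*
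2. *For every $n\ge3$, the non-regular cubics form a proper real algebraic subset of $S^3(\mathbb C^n)^*$.*
3. *Let $n\geq3$. Suppose that at each point of $M$ the curvature tensor satisfies* (G) *for some regular cubic, with no assumption on how this cubic depends on the point. Then $g$ is locally PSK. The cubics span a holomorphic line bundle $\mathcal L\subset S^3T^*$, and the global PSK structures correspond to the square roots of $\mathcal L$.*
4. *If $g$ is real analytic and the hypothesis of* (3) *holds on some nonempty open set, then $g$ is locally PSK everywhere.*

Generically, then, the bundle, its connection, (L) and (D) can all be deleted from Mantegazza's theorem. What remains is a pointwise condition on the curvature tensor and, globally, the divisibility of $c_1(\mathcal L)$ by two. The model for this result is Thomas's theorem that the Gauss equation of a hypersurface generically implies the Codazzi equation [Th].

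Some hypothesis on the cubic is needed in every dimension (Example 3.4). We do not decide whether a generic statement like (3) holds for $n=2$.

In the next theorem, isomorphisms cover the identity of $M$.

**Theorem B (uniqueness).** *Let $M$ be simply connected, with a PSK structure $(L,C)$ and $C\not\equiv0$. There is a decomposition $C=C_1+\dots+C_k$ such that the PSK structures on $(M,g)$ are, up to isomorphism, exactly*
$$(L,\ e^{it_1}C_1+\dots+e^{it_k}C_k),\qquad t_\alpha\in\mathbb R .$$
*Their isomorphism classes form the torus $U(1)^k/U(1)$. One has $k\le\max(1,n-1)$, and this bound is attained for every $n$. Moreover $k=1$ in each of the following cases:*

* (i) *$g$ is complete;*
* (ii) *the Ricci tensor has constant eigenvalues;*
* (iii) *at some point, $-(n+1)$ is not an eigenvalue of the Ricci tensor.*

*In these cases every holomorphic isometry of $M$ lifts to an automorphism of the PSK structure.*

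Call $(\chi,\mathcal V)$ a *homogeneous cubic* if:

* $\chi$ is a cubic form on $\mathbb R^n$, positive on the connected open cone $\mathcal V$;
* $-\log\chi$ has positive definite Hessian on $\mathcal V$;
* a linear group preserving $\chi$ and $\mathcal V$ is transitive on $\mathcal V\cap\{\chi=1\}$.

Its *tube* is $\mathbb R^n+i\mathcal V$ with potential $-\log\chi(\operatorname{Im}z)$. This is the homogeneous PSK manifold given by the r-map. For $n=1$ we have $\chi=a^3$. For $n\ge2$, de Wit and Van Proeyen [dWVP, (1.13)] proved that $\chi$ is linearly equivalent to
$$a(b^2-|v|^2)-b|s|^2+\sum_\mu v_\mu\langle\gamma_\mu s,s\rangle .$$
Here $v$ and $s$ lie in Euclidean spaces, possibly zero, and the $\gamma_\mu$ are symmetric matrices with $\gamma_\mu\gamma_\nu+\gamma_\nu\gamma_\mu=2\delta_{\mu\nu}$.

**Theorem C (classification).** *A PSK manifold whose Riemannian metric is locally homogeneous is locally isomorphic, as a PSK manifold, to $\mathbb CH^n$ or to the tube of a homogeneous cubic. If the metric is homogeneous, the isomorphism is global. In particular this holds for every connected PSK Lie group, of any dimension.*

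The spaces in this list are known. What is new is that the list is complete without assuming completeness of the metric or any invariance of the special structure. For $n=2$ the only cubic is $ab^2$, which recovers the two PSK manifolds of [M, §10]. For $n=3$ the cubics are $abc$ and $b(ab-s^2)$.

**Theorem D (curvature).** *A complete, locally PSK metric satisfies*
$$-2\le R(v,\bar v,v,\bar v)\le-\tfrac23\quad(|v|=1),\qquad \operatorname{Ric}\le-\tfrac{2}{n+2}\,g .$$
*Both bounds on the holomorphic sectional curvature are attained in every dimension. The Ricci bound also holds without completeness if the Ricci eigenvalues are constant.*

An analogous sharp bound on the cubic of a projective special *real* manifold is due to Lindemann [Li].

## 2. Preliminaries and proof of Theorem A(1)

Put $S_{i\bar j}=C_{ikm}\bar C_{jkm}$. Then (G) gives
$$R(X,\bar X,Y,\bar Y)=-|X|^2|Y|^2-|\langle X,Y\rangle|^2+|C(X,Y,\cdot)|^2,\qquad \operatorname{Ric}=S-(n+1)g.\tag{2.1}$$

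**Periods.** We use the standard extrinsic description of PSK metrics [St, Fr, ACD]. Let $\Omega$ be the standard symplectic form on $\mathbb C^{2n+2}$, and let $h(a,b)=i\Omega(a,\bar b)$. A Kähler metric with potential $K$ is locally PSK if and only if, locally,
$$e^{-K}=h(f,f),\qquad \Omega(f,df)=0\tag{2.2}$$
for a holomorphic map $f$ to $\mathbb C^{2n+2}$.

In that case $f$ is a frame of $L$, and $C$ is a constant multiple of $\Omega(f,\partial_i\partial_j\partial_kf)$. The vectors $f,\partial_if$ span a Lagrangian subspace. A holomorphic prepotential $\mathcal F(X^0,\dots,X^n)$, homogeneous of degree two, gives $f=(X,\partial\mathcal F/\partial X)$ at $X=(1,z)$. Then $e^{-K}=-2\operatorname{Im}\sum\bar X^a\partial_a\mathcal F$, and $C$ is a constant multiple of the third derivative of $\mathcal F(1,z)$.

Following Calabi [Ca], the *rank* of a real analytic germ $\rho$ is the rank of the infinite matrix $(\partial^a\bar\partial^b\rho)$ at the base point. It does not increase under restriction to a complex submanifold. By (2.2), every potential of a PSK metric satisfies
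$$\operatorname{rank}e^{-K}\le2n+2.\tag{2.3}$$

**Cubics.** For a symmetric trilinear form $c$, let $\ker c=\{X:c(X,\cdot,\cdot)=0\}$. The *centre* $Z(c)$, introduced by Harrison [Ha], is the space of endomorphisms $\varphi$ for which $c(\varphi\,\cdot,\cdot,\cdot)$ is symmetric. Such a $\varphi$ can be moved from any slot of $c$ to any other. So for $\varphi,\psi\in Z(c)$,
$$c(\varphi\psi X,Y,Z)=c(X,\varphi Y,\psi Z)=c(\psi\varphi X,Y,Z),\qquad c(\varphi\psi X,Y,Z)=c(X,\psi\varphi Y,Z).$$
Hence $Z(c)$ is a commutative algebra when $\ker c=0$.

For a holomorphic section $C$, let $M_0$ be the set where $\dim\ker C$ is minimal. It is the complement of a proper analytic subset, so it is open, dense and connected. On $M_0$, $T_0=\ker C=\ker S$ is a holomorphic subbundle of $T$.

**Proof of Theorem A(1).** Put $A_{aikm}=\nabla_aC_{ikm}-\nabla_iC_{akm}$. Since $\nabla_a\bar C=0$, the Bianchi identity $\nabla_aR_{i\bar jk\bar l}=\nabla_iR_{a\bar jk\bar l}$ gives $A_{aikm}\bar C_{jlm}=0$.

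On $M_0$ the vectors $(\bar C_{jlm})_m$ span $T_0^\perp$. So $A$ vanishes when either of its last two arguments lies in $T_0^\perp$. For sections $Y,Z$ of $T_0$, differentiating $C(\cdot,Y,Z)=0$ gives $(\nabla C)(\cdot,Y,Z)=0$. Thus $A=0$ on $M_0$, and hence on $M$.

Put $\tau=\Theta^E+2g$. The Ricci identity and $\bar\partial C=0$ give
$$\nabla_{\bar l}\nabla_mC_{ijk}=-\Theta^E_{m\bar l}C_{ijk}+R_{m\bar li\bar q}C_{qjk}+R_{m\bar lj\bar q}C_{iqk}+R_{m\bar lk\bar q}C_{ijq}.$$
By (G) this becomes
$$\begin{aligned}\nabla_{\bar l}\nabla_mC_{ijk}={}&(C_{mip}C_{jkq}+C_{mjp}C_{ikq}+C_{mkp}C_{ijq})\bar C_{lpq}\\&-\delta_{ml}C_{ijk}-\delta_{il}C_{mjk}-\delta_{jl}C_{imk}-\delta_{kl}C_{ijm}-\tau_{m\bar l}C_{ijk}.\end{aligned}\tag{2.4}$$
The left side, the first line on the right, and the sum of the four $\delta$-terms are each symmetric in $m,i,j,k$. Hence so is $\tau_{m\bar l}C_{ijk}$.

Wherever $\tau_{\cdot\bar l}\ne0$, this forces $C$ to be a multiple of $(\tau_{\cdot\bar l})^3$. The points where $C$ is a cube form an analytic subset. If this subset is proper, then $\tau\equiv0$, and a local square root $L$ of $E^{-1}$ satisfies (L), (G) and (D). ∎

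## 3. The algebraic condition implies the others

Let $n\ge3$. Call a cubic $c$ on $\mathbb C^n$ *central* if $Z(c)=\mathbb C\,\mathrm{id}$. Every endomorphism with image in $\ker c$ lies in $Z(c)$. So a central cubic has zero kernel, and it defines a surjection $S^2\mathbb C^n\to(\mathbb C^n)^*$.

Let $J(c)$ be the span of the quadrics $c(X,\cdot,\cdot)$. If $\ker c=0$, then $c$ is central exactly when every cubic whose partial derivatives all lie in $J(c)$ is a multiple of $c$.

Consider the linear system
$$A_{aikm}\bar c_{jlm}+c_{ikm}B_{ajlm}-c_{akm}B_{ijlm}=0.\tag{3.1}$$
The unknown $A$ is symmetric in its last two indices, and each unknown $B_a=(B_{ajlm})$ is a cubic.

**Definition.** A cubic $c$ is *regular* if it is central and, in every solution of (3.1), each $B_a$ is a multiple of $\bar c$.

This notion is $U(n)$-invariant. For central $c$, each choice $B_a=\beta_a\bar c$ extends to exactly one solution, namely $A_{aikm}=\beta_ic_{akm}-\beta_ac_{ikm}$. So $c$ is non-regular exactly when $\dim Z(c)>1$ or the solution space of (3.1) has dimension greater than $n$. These are real algebraic conditions. To prove Theorem A(2), it therefore suffices to find one regular cubic in each dimension.

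**Lemma 3.1.** *Let $c$ be central, and let $(A,B)$ solve* (3.1). *There is a quadric $\lambda$ such that*
$$B_a(e_m,\cdot,\cdot)\equiv\delta_{am}\lambda\pmod{J(\bar c)}\qquad\text{for all }a,m.\tag{3.2}$$
*If $\lambda\in J(\bar c)$, then each $B_a$ is a multiple of $\bar c$.*

*Proof.* Let $w^{jl}$ be a symmetric tensor annihilating $J(\bar c)$, and put $b_{am}=w^{jl}B_{ajlm}$. Contracting (3.1) with $w$ gives $c_{ikm}b_{am}=c_{akm}b_{im}$. Thus $b\in Z(c)$, so $b_{am}=\lambda(w)\delta_{am}$ with $\lambda$ linear in $w$.

Extend $\lambda$ to all symmetric tensors, that is, to a quadric. The difference of the two sides of (3.2) is killed by every such $w$, which proves (3.2). The last statement follows because $\bar c$ is central. ∎

**Lemma 3.2.** *The cubic $x_1x_2x_3$ is regular for $n=3$. The cubic $x_0(x_1^2+\dots+x_{n-1}^2)$ is regular for $n\ge4$.*

*Proof.* Regularity is unaffected by scaling, so we normalise the nonzero components of $c$ to be $1$. Write $J=J(c)=J(\bar c)$. Both cubics have zero kernel. There is no summation over repeated indices in this proof.

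*The case $n=3$.* Here $J$ is spanned by the $x_ix_j$ with $i\ne j$. A cubic with partial derivatives in $J$ has no monomial divisible by a square, so $c$ is central.

By (3.2), $B_{ajjm}=\delta_{am}\lambda_{jj}$. Take $(a,i,k,j,l)=(1,2,2,2,3)$ and $(1,2,1,1,3)$ in (3.1). This gives
$$A_{1221}=B_{2233}=\lambda_{33},\qquad A_{1212}=-B_{1133}=-\lambda_{33}.$$
Hence $\lambda_{33}=0$. Permuting the coordinates gives $\lambda_{11}=\lambda_{22}=0$, so $\lambda\in J$.

*The case $n\ge4$.* Put $q=\sum_{j\ge1}x_j^2$. Then $J$ is spanned by $q$ and the $x_0x_j$ with $j\ge1$. We use the following observation. If a cubic $r(x_1,\dots,x_{n-1})$ has $\partial_jr=\alpha q$ and $\partial_lr=\beta q$ for some $j\ne l$, then $\alpha x_l=\beta x_j$, so $\alpha=\beta=0$.

A cubic with partial derivatives in $J$ has no monomial divisible by $x_0^2$. It therefore has the form $\alpha x_0q+r$, and the observation gives $r=0$. So $c$ is central.

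For $a\ge1$ let $r_a=B_a|_{x_0=0}$. By (3.2), $\partial_jr_a\in\mathbb Cq$ for all $j\notin\{0,a\}$, and there are at least two such $j$. So $r_a\in\mathbb Cx_a^3$. Now (3.2) with $m=a$ shows that $\lambda|_{x_0=0}\in\operatorname{span}(x_a^2,q)$ for every $a\ge1$. Since $x_1^2,x_2^2,q$ are independent, $\lambda\equiv\lambda_{00}x_0^2\pmod J$.

Finally, (3.2) gives $B_{a00m}=\delta_{am}\lambda_{00}$. Take $(a,i,k,j,l)=(1,2,2,0,1)$ and $(1,2,1,0,2)$ in (3.1). This gives $A_{1221}=-\lambda_{00}$ and $A_{1212}=\lambda_{00}$. Hence $\lambda_{00}=0$ and $\lambda\in J$. ∎

This proves Theorem A(2). For $n\geq5$ there is also a test that does not involve the Hermitian metric. It uses Strassen's commutator [Sn]. Write $c_x$ for the symmetric matrix $c(x,\cdot,\cdot)$.

**Proposition 3.3.** *A central cubic is regular if there are $v,x,y$ with $c_v$ invertible and*
$$\operatorname{rank}(c_xc_v^{-1}c_y-c_yc_v^{-1}c_x)>2.$$
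*For $n\ge5$ these cubics form a nonempty Zariski open set.*

*Proof.* The hypothesis is invariant under conjugation, so choose $v$ as in the hypothesis for $\bar c$. Define a nondegenerate bilinear form and a commutative product by
$$(x,y)=\bar c(v,x,y),\qquad (xy,z)=\bar c(x,y,z).$$
The unit of the product is $v$, and multiplication by $x$ is $\mu_x=\bar c_v^{-1}\bar c_x$.

Take a solution of (3.1). Change $\lambda$ by an element of $J(\bar c)$ so that $\lambda(v,\cdot)=0$, and write $\lambda(y,z)=(\Lambda y,z)$. By (3.2), for each linear form $\ell$ there is an endomorphism $\varphi_\ell$, linear in $\ell$, such that
$$\sum_a\ell(e_a)B_a(x,y,z)=\bar c(\varphi_\ell x,y,z)+\ell(x)\lambda(y,z).$$
Symmetry in $x,y$ gives
$$(\varphi_\ell x)y+\ell(x)\Lambda y=(\varphi_\ell y)x+\ell(y)\Lambda x.$$
Restrict to forms with $\ell(v)=0$, and put $p_\ell=\varphi_\ell v$. Setting $y=v$ gives $\varphi_\ell x=p_\ell x$. Therefore, for all $x,y$,
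$$[\mu_y,\mu_x]p_\ell=\ell(y)\Lambda x-\ell(x)\Lambda y,\qquad[\mu_y,\mu_x]v=0 .$$

Suppose $\Lambda\ne0$. If $\ell\mapsto p_\ell \bmod v$ is injective, then $v$ and the $p_\ell$ span $\mathbb C^n$, and every commutator has rank at most $2$.

Otherwise, any nonzero $\ell$ in the kernel satisfies $\Lambda=\ell(\cdot)w$ for some $w\neq0$. So the kernel is a line. Then $v$ and the $p_\ell$ span a hyperplane which every commutator maps into $\mathbb Cw$, and again the rank is at most $2$.

Both cases contradict the hypothesis. So $\lambda=0$, and Lemma 3.1 applies.

Centrality and the rank condition are both Zariski open, and central cubics exist by Lemma 3.2. For $n\ge5$, take the cubic with nonzero components $c_{000}=c_{0jj}=c_{133}=c_{234}=1$, where $1\le j\le n-1$. Then $c_{e_0}$ is the identity, and $[c_{e_1},c_{e_2}]=E_{12}-E_{21}+E_{34}-E_{43}$ has rank $4$. So both open sets are nonempty, and they intersect. ∎

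**Proof of Theorem A(3).** Regard a cubic as a map $c:S^2\mathbb C^n\to(\mathbb C^n)^*$, and put $Q(c)=c^*c$. This is the last term of (G). Let $c$ be central.

* If $Q(c')=Q(c)$, then $c'=Uc$ with $U$ unitary. The transpose of $U$ lies in $Z(c)$, so $c'\in U(1)c$.
* If $\dot c^*c+c^*\dot c=0$, then $\dot c$ vanishes on the null space of $c$, because $c^*$ is injective. So $\dot c=\psi c$ for an endomorphism $\psi$. Centrality makes $\psi$ a scalar, and the equation makes it imaginary.
* The map $Q$ is proper on the space of all cubics, since $\operatorname{tr}Q(c)=|c|^2$.

Thus $Q$ induces a smooth embedding of $\{\text{central cubics}\}/U(1)$. Since $R$ is smooth, the solutions of (G) can locally be chosen to form a smooth field $c$. They span a smooth line bundle $\mathcal L\subset S^3T^*$.

The Bianchi identity for (G) is exactly (3.1), with
$$A_{aikm}=\nabla_ac_{ikm}-\nabla_ic_{akm},\qquad B_a=\overline{\nabla_{\bar a}c}.$$
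By regularity, $\nabla_{\bar a}c\in\mathbb Cc$. So $\mathcal L$ is a holomorphic subbundle.

Give $\mathcal L$ the metric in which the solutions of (G) have unit length. The inclusion $\mathcal L\subset S^3T^*$ is then a holomorphic section of $S^3T^*\otimes\mathcal L^{-1}$ satisfying (G), and it is nowhere a cube. By Theorem A(1), every local or global square root of $\mathcal L$ gives a PSK structure. Conversely, for any PSK structure $(L,C)$, the first bullet point shows that $C$ is a holomorphic isometry $L^2\to\mathcal L$. ∎

**Proof of Theorem A(4).** We use Calabi's continuation argument [Ca]. Let $W$ be the open set of points near which (2.2) holds with an $f$ whose values span $\mathbb C^{2n+2}$.

If $\ker C=0$ at a point, then the second and third derivatives of $f$, paired by $\Omega$, give all linear functionals on the Lagrangian subspace spanned by $f,\partial_if$. So $f$ spans, and $W\ne\emptyset$ by part (3).

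Let $x\in\overline W$. Choose a coordinate ball $B$ around $x$ and a potential whose polarisation $K(z,\bar w)$ is defined for all $z,w\in B$. On a small ball in $B\cap W$ we have, after rescaling $f$,
$$h(f(z),f(w))=e^{-K(z,\bar w)}.$$
Choose points $w_\nu$ such that the $f(w_\nu)$ form a basis. The functions $h(f(z),f(w_\nu))$ extend holomorphically to $B$, hence so does $f$. The identities (2.2) persist by analyticity. So $x\in W$, and therefore $W=M$. ∎

Every cubic $P$ occurs, up to a fixed constant, at a point of some PSK manifold: take $\mathcal F=\frac i4\big(\sum_{j\geq1}(X^j)^2-(X^0)^2\big)+P(X^1,\dots,X^n)/X^0$ near $z=0$. So Theorem A(3) covers the generic PSK germ.

**Example 3.4.** For $n\ge2$, let $K=-\log\rho$ on $\{\rho>0\}$, where
$$\rho=\operatorname{Re}w-\log(1+|z_1|^2)-\sum_{j=2}^{n-1}|z_j|^2 .$$
Local isometries of $\mathbb CP^1\times\mathbb C^{n-2}$ lift, by adding a holomorphic function of $z$ to $w$. So it suffices to compute the curvature at $z=0$.

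There $K$ differs from the potential $-\log(\operatorname{Re}w-|z|^2)$ of $\mathbb CH^n$ by $-|z_1|^4/(2\operatorname{Re}w)$ and terms of higher order. Hence (G) holds at every point, with a multiple of $dz_1^3$. But $\rho$ has infinite rank, so the metric is not locally PSK, by (2.3).

## 4. Proof of Theorem D

The functions used below depend only on the curvature, so they are globally defined. Let $s_1\ge\dots\ge s_n\geq0$ be the eigenvalues of $S$. In an eigenframe of $S$, the trace of (2.4) with $\tau=0$ is
$$\sum_m\nabla_{\bar m}\nabla_mC_{ijk}=(s_i+s_j+s_k-n-3)\,C_{ijk}.\tag{4.1}$$

Assume that $g$ is complete. As in [Lu], (4.1) gives
$$\Delta|C|^2\ge\tfrac3n|C|^4-(n+3)|C|^2 .$$
Since $\operatorname{Ric}\ge-(n+1)g$, the Cheng–Yau maximum principle shows that $|C|$ is bounded (see [Lu, §2]). So the curvature is bounded. A complete manifold of bounded curvature carries a smooth proper function $\psi\ge0$ with bounded gradient and Hessian [Sh, §3].

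We now maximise over unit vectors, in the manner of Ros [Ro]. Let $\sigma(v)$ denote either $C(v,v,v)$ or $C(v,\cdot,\cdot)$, and let $u=\max_{|v|=1}|\sigma(v)|^2$. This is a bounded continuous function on $M$, and we may assume $u\not\equiv0$.

For $\varepsilon>0$, the function $\log u-\varepsilon\psi$ has a maximum at some point $x_0$. Then
$$u(x)\le e^{\varepsilon\psi(x)}u(x_0)\qquad\text{for all }x.\tag{4.2}$$
Choose a maximising vector $v=e_1$ at $x_0$, and extend it by parallel transport along radial geodesics. The smooth function $\log|\sigma(v)|^2-\varepsilon\psi$ also has a local maximum at $x_0$.

At $x_0$, both $\nabla v$ and the symmetrised second derivative of $v$ vanish, and so $\nabla_{\bar m}(\sigma(v))=0$. The Cauchy–Schwarz inequality then gives, for each fixed $m$,
$$O(\varepsilon)\ \ge\ \partial_m\bar\partial_m\log|\sigma(v)|^2\ \ge\ \frac{\operatorname{Re}\langle(\nabla_{\bar m}\nabla_mC)(v,\dots),\sigma(v)\rangle}{|\sigma(v)|^2}.\tag{4.3}$$
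The constant in $O(\varepsilon)$ depends only on $\psi$.

*Holomorphic sectional curvature.* Take $\sigma(v)=C(v,v,v)$ and $m=1$. Maximality gives $C_{11p}=0$ for $p>1$. By (2.4), the right side of (4.3) equals $3u(x_0)-4$. Letting $\varepsilon\to0$ in (4.2) gives $u\le4/3$.

By Banach's theorem [Ba], a symmetric multilinear form on a Hilbert space has the same norm as its associated polynomial. So $|C(v,v,\cdot)|^2\le4/3$ for unit $v$, and (2.1) gives the stated bounds.

*Ricci curvature.* Take $\sigma(v)=C(v,\cdot,\cdot)$, so that $u=s_1$. Put $t_j=\sum_k|C_{1jk}|^2$. Then $t_j\le s_j$ and $\sum t_j=s_1$, so $\sum s_jt_j\ge\sum t_j^2\ge s_1^2/n$. Summing (4.3) over $m$ and using (4.1), we obtain at $x_0$
$$O(\varepsilon)\ge s_1+\frac2{s_1}\sum_js_jt_j-(n+3)\ge\frac{n+2}{n}\,s_1-(n+3).$$
Hence $s_1\le\frac{n(n+3)}{n+2}=n+1-\frac2{n+2}$ everywhere, which is the Ricci bound. If $s_1$ is constant, the same argument works at any point with $\varepsilon=0$, and completeness is not needed.

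The value $-2$ is attained by $\mathbb CH^n$. The value $-2/3$ is attained on the tube of every homogeneous cubic, by (6.1) below. ∎

## 5. Proof of Theorem B

### The torus

Let $(L',C')$ be another PSK structure on $(M,g)$. The bundle $L'\otimes L^{-1}$ is flat and $M$ is simply connected, so we may assume $L'=L$. This identification is unique up to a constant phase. By (G), $\ker C'=\ker C$.

On $M_0$ let $N=T/T_0$. We identify $N$ with $T_0^\perp$, so that its Chern connection $\nabla^N$ is the projection of $\nabla$. Both $C$ and $C'$ are holomorphic surjections $S^2T\to N^*\otimes L^{-2}$. By (G) they induce the same Hermitian form on $S^2T$. Hence
$$C'=C(\cdot,\cdot,U\cdot)$$
for a unique holomorphic unitary automorphism $U$ of $N$. Such an automorphism preserves the Chern connection, so $U$ is parallel.

Regard $C$ as a cubic on $N$, where it has zero kernel. Let $\mathcal A$ be the space of parallel endomorphisms $\varphi$ of $N$ such that $\varphi,\varphi^*\in Z(C)$ at every point. By §2, $\mathcal A$ is a finite-dimensional commutative $*$-algebra. It is therefore spanned by mutually orthogonal nonzero parallel projections $P_1,\dots,P_k$ whose sum is the identity.

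Since $U^*=U^{-1}$ is a polynomial in $U$, we have $U\in\mathcal A$. So $U=\sum e^{it_\alpha}P_\alpha$.

Put $C_\alpha=C(\cdot,\cdot,P_\alpha\cdot)$. These sections are symmetric, holomorphic on $M_0$, and bounded by $|C|$. So they extend holomorphically to $M$. Every $\sum e^{it_\alpha}C_\alpha$ satisfies (G), and hence (D) by Theorem A(1). Automorphisms of $L$ multiply the cubic by a constant phase. This proves the description by $U(1)^k/U(1)$.

### A consequence of $k\ge2$

Suppose $k\ge2$. Write $T_0^\perp=T_1\oplus T_2$, where $T_1=\operatorname{im}P_1$ and $T_2=\ker P_1$. These bundles are orthogonal and $\nabla^N$-parallel, of ranks $r_1,r_2>0$.

Since $P_1\in Z(C)$, we have $C(T_1,T_2,\cdot)=0$. So $S$ is block diagonal, with positive definite blocks $S_1,S_2$ on $T_1,T_2$. Define a smooth function on $M_0$ by
$$u=\frac1{r_1}\log\det S_1+\frac1{r_2}\log\det S_2 .$$

**Claim.** *$T_0\ne0$, and $|\partial u|\ge2$ everywhere on $M_0$.*

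Let $\xi_\nu$ be a local unitary frame of $T_0$, and let $X$ be a section of $T_0^\perp$. As $T_0$ is holomorphic, for $(1,0)$-vectors $Y,Z$ we have
$$\nabla_ZX=\nabla^N_ZX,\qquad\nabla_{\bar Y}X=\nabla^N_{\bar Y}X-\sum_\nu\langle X,\nabla_Y\xi_\nu\rangle\,\xi_\nu .$$
Hence, for $W\in T_0^\perp$,
$$\langle R^N(Z,\bar Y)X,W\rangle=R(Z,\bar Y,X,\bar W)+\sum_\nu\langle\nabla_Z\xi_\nu,W\rangle\langle X,\nabla_Y\xi_\nu\rangle .$$
Take unit vectors $Z=W\in T_1$ and $X=Y\in T_2$. The left side vanishes because $T_2$ is $\nabla^N$-parallel. The curvature term on the right equals $-1$ by (2.1). So
$$\sum_\nu\langle\nabla_Z\xi_\nu,Z\rangle\,\overline{\langle\nabla_X\xi_\nu,X\rangle}=1.\tag{5.1}$$
In particular $T_0\ne0$.

Define $\theta_\alpha\in T_0^*$ by $\theta_\alpha(\xi)=r_\alpha^{-1}\sum_j\langle\nabla_{e_j}\xi,e_j\rangle$, where $e_j$ runs over a unitary basis of $T_\alpha$. Averaging (5.1) over such bases gives $\langle\theta_1,\theta_2\rangle=1$.

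Now let $\xi$ be a section of $T_0$. By (D),
$$(\nabla_\xi C)(X,\cdot,\cdot)=(\nabla_XC)(\xi,\cdot,\cdot)=-C(\nabla_X\xi,\cdot,\cdot),\qquad\nabla_\xi\bar C=0 .$$
If $X$ is an eigenvector of $S$ with eigenvalue $s$, this gives $(\nabla_\xi S)(X,\bar X)=-s\langle\nabla_X\xi,X\rangle$. Since $T_\alpha$ is $\nabla^N$-parallel and $S$ annihilates $T_0$, summing over an eigenbasis of $T_\alpha$ gives
$$\xi(\log\det S_\alpha)=-r_\alpha\theta_\alpha(\xi).$$
Therefore
$$|\partial u|^2\ge|\theta_1+\theta_2|^2=|\theta_1-\theta_2|^2+4\ge4 .$$
This proves the claim.

### Conclusion

If $k\ge2$, the claim gives $k\le\operatorname{rank}N\le n-1$. It also excludes each of the three cases.

In case (iii), $S$ is invertible somewhere, so $T_0=0$.

In case (ii), $u$ is continuous and takes finitely many values, so it is constant.

In case (i), $S$ is bounded by §4, so both terms of $u$ are bounded above. The product $\det S_1\det S_2$ is the product of the $r_1+r_2$ largest eigenvalues of $S$, so it tends to zero at points of $M\setminus M_0$. Thus $u\to-\infty$ there. With $\psi$ as in §4, the function $u-\varepsilon\psi$ attains its maximum in $M_0$. At that point $|\partial u|=\varepsilon|\partial\psi|$, which is less than $2$ for small $\varepsilon$.

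So $k=1$ in all three cases. The last statement of the theorem follows by applying uniqueness to the pull-back of $(L,C)$ under the isometry.

It remains to show that $k=n-1$ occurs for $n\ge2$. Take
$$\mathcal F=\sum_{j=1}^{n-1}\frac{(X^j)^3}{8X^0}-\frac i4X^0X^n .$$
With $X=(1,z,w)$ and $y_j=\operatorname{Im}z_j$, we get $e^{-K}=\rho=\operatorname{Re}w-\sum y_j^3$. On the convex domain $\{y_j>0,\ \rho>0\}$,
$$g=\sum_j\frac{3y_j}{2\rho}|dz_j|^2+\frac{|\partial\rho|^2}{\rho^2},\qquad C=\text{const}\cdot\sum_jdz_j^3 .$$
The covectors $dz_j$ are mutually orthogonal. So multiplying the summands of $C$ by independent constant phases preserves (G) and holomorphicity. Hence $k=n-1$. ∎

**Corollary 5.1.** *Let $M$ be any PSK manifold with $C\not\equiv0$ satisfying* (i), (ii) *or* (iii). *The isomorphism classes of PSK structures on $(M,g)$ form a torsor under $H^1(M,\mathbb Z/2)$.*

*Proof.* Given two structures, on the universal cover there is a unique holomorphic isometry $L^{-2}\to L'^{-2}$ taking $C$ to $C'$. By uniqueness it descends to $M$. So $L'\otimes L^{-1}$ is a flat unitary bundle with trivial square. Conversely, twisting $L$ by such a bundle preserves (L), (G) and (D). The twisted structure is isomorphic to the original exactly when the flat bundle is trivial. ∎

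If $C\equiv0$, then (G) forces $C'\equiv0$ for every other structure. So on a simply connected manifold the structure is unique in this case too.

## 6. Proof of Theorem C

### Step 1. Reduction to a Siegel domain

We use four published results.

* **(a)** A locally homogeneous Riemannian manifold with $\operatorname{Ric}\le0$ is locally isometric to a homogeneous one [Sp].
* **(b)** A homogeneous Kähler manifold with $\operatorname{Ric}<0$ is biholomorphic to a homogeneous bounded domain ([Na]; see also [DN]).
* **(c)** For a homogeneous Kähler metric on such a domain, the group of holomorphic isometries contains a simply transitive split solvable subgroup $B$ [Do].
* **(d)** The domain and the group $B$ have the following standard realisation [PS].

The domain is
$$D=\{(z,u)\in V_{\mathbb C}\times U:\ Y:=\operatorname{Im}z-F(u,u)\in\mathcal V\}.$$
Here $\mathcal V$ is an open convex cone in a real vector space $V$, and $F$ is a $\mathcal V$-positive Hermitian map on a complex vector space $U$.

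The Lie algebra of $B$ is $\mathfrak b_0\oplus\mathfrak b_{1/2}\oplus\mathfrak b_1$, graded by the eigenvalues of an inner derivation. The group $\exp\mathfrak b_0$ acts linearly, is transitive on $\mathcal V$, and contains the dilations $(z,u)\mapsto(tz,\sqrt t\,u)$. The orbits of the normal subgroup $\exp(\mathfrak b_{1/2}\oplus\mathfrak b_1)$ are the fibres of $Y$. At the base point $(ie,0)$, the complex structure $I$ exchanges $\mathfrak b_0$ with $\mathfrak b_1$ and preserves $\mathfrak b_{1/2}$.

Let $M$ be as in Theorem C. By Theorem D, $\operatorname{Ric}<0$. By (a), $M$ is locally isometric to a simply connected homogeneous space. By analyticity, the parallel complex structure extends to that space.

No de Rham factor is Ricci-flat, so there are only finitely many parallel orthogonal complex structures. Hence the identity component of the isometry group acts holomorphically. The same argument applies to $M$ itself if $M$ is homogeneous.

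By (b)–(d), it suffices to classify the $B$-invariant, locally PSK metrics on $D$. Put $m=\dim V$ and $p=\dim_{\mathbb C}U$, so that $n=m+p$.

### Step 2. The potential

Identify $D$ with $B$. Invariant forms are graded by weight, and the exterior derivative preserves weights. The grading is inner. So by Cartan's formula, a closed invariant form of nonzero weight has an invariant primitive of the same weight.

One-forms have weight at most $1$. Hence the Kähler form satisfies $\omega(\mathfrak b_1,\mathfrak b_{1/2}\oplus\mathfrak b_1)=0$. By $I$-invariance, $\omega(\mathfrak b_0,\mathfrak b_0\oplus\mathfrak b_{1/2})=0$ as well. Thus $\omega$ has weight $1$, and $\omega=d\kappa$ with $\kappa\in\mathfrak b_1^*$.

Put $\alpha=\kappa\circ I\in\mathfrak b_0^*$. Since $d\kappa$ has type $(1,1)$, so does $d\alpha$. But $d\alpha$ has weight $0$, so it is supported on $\mathfrak b_0\times\mathfrak b_0$. Its $I$-invariance then forces $d\alpha=0$.

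A constant multiple of a primitive of $\alpha$ is therefore a Kähler potential $K$. Its differential is invariant and vanishes along the fibres of $Y$. Consequently
$$e^{-K}=\chi(\operatorname{Im}z-F(u,u)),$$
where $\chi$ is a positive analytic function on $\mathcal V$, and each element of $\exp\mathfrak b_0$ multiplies $\chi$ by a constant. In particular $\chi$ is homogeneous of some real degree $d$. Normalise $\chi(e)=1$.

Along $u=0$ the spaces $V_{\mathbb C}$ and $U$ are orthogonal. With $y=\operatorname{Im}z$, their metrics are
$$-\tfrac14\operatorname{Hess}_y\log\chi\qquad\text{and}\qquad d\chi_y(F(\cdot,\cdot))/\chi(y).$$
On the curve $t\mapsto(te,0)$, these are constant forms multiplied by $(\operatorname{Im}t)^{-2}$ and $(\operatorname{Im}t)^{-1}$ respectively, while $K=-d\cdot\log\operatorname{Im}t$. So for unit vectors $\epsilon\in\mathbb Ce$ and $\eta\in U$,
$$R(\epsilon,\bar\epsilon,\epsilon,\bar\epsilon)=-\frac2d,\qquad R(\epsilon,\bar\epsilon,\eta,\bar\eta)=-\frac1d.\tag{6.1}$$

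### Step 3. A rank count

The function $e^{-K}$ is invariant under $u\mapsto e^{i\vartheta}u$. So its Taylor matrix at $(ie,0)$ is block diagonal with respect to the degree in $u$. The first two blocks belong to
$$\rho_0=\chi(y),\qquad\rho_1=-d\chi_y(F(u,u)).$$
By (2.3),
$$\operatorname{rank}\rho_0+\operatorname{rank}\rho_1\le2m+2p+2.\tag{6.2}$$

The rank of $\rho_0$ is the dimension of the span of all partial derivatives of $\chi$, including $\chi$ itself. Nonzero derivatives of different orders have different degrees of homogeneity, so they are linearly independent. By (6.2), all derivatives of high order vanish. Hence $\chi$ is a homogeneous polynomial.

Positivity of the metric gives $d\ge1$, and $\partial_v\chi\not\equiv0$ for every $v\ne0$.

Suppose $d\ge3$. The derivatives of orders $1$ and $d-1$ each span a space of dimension $m$. Every other order from $0$ to $d$ contributes at least one dimension. So $\operatorname{rank}\rho_0\ge2m+d-1$.

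The restriction of $\rho_1$ to $z=te$ is $(\operatorname{Im}t)^{d-1}$ times a definite Hermitian form in $u$. So $\operatorname{rank}\rho_1\ge dp$. Now (6.2) gives
$$(d-3)+(d-2)p\le0 .$$
Thus $d=3$ and $p=0$. The subgroup of $\exp\mathfrak b_0$ preserving $\chi$ is transitive on $\mathcal V\cap\{\chi=1\}$. So $D$ is the tube of a homogeneous cubic.

If $d=1$, then $m=1$, and $D$ is $\mathbb CH^n$ with holomorphic sectional curvature $-2$.

### Step 4. Degree two is impossible

Suppose first that $d=2$ and $m=1$. Then $D$ has constant holomorphic sectional curvature $-1$. By (G), the map $C:S^2T\to T^*\otimes L^{-2}$ is injective. This forces $n=1$, and then $|C|^2\equiv1$. For $n=1$, (2.4) gives $\partial_1\bar\partial_1\log|C|^2=3|C|^2-4$. This reads $0=-1$, a contradiction.

Suppose now that $d=2$ and $m\ge2$. Then $\chi$ is a nondegenerate quadratic form. We also write $\chi(\cdot,\cdot)$ for its complex bilinear form. The submanifold $\{u=0\}$ is totally geodesic, being the fixed set of $u\mapsto-u$. On it,
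$$4e^{-K}=2\chi(z,\bar z)-\chi(z)-\overline{\chi(z)} .$$
So $z\mapsto[1:z:\chi(z)]$ embeds it isometrically as a hypersurface in an indefinite complex space form of holomorphic sectional curvature $-2$. The second fundamental form is proportional to $\chi$.

By the Gauss equation and (2.1), at the base point $|C(X,X,\cdot)|^2$ is a constant multiple of $|\chi(X)|^2$ for $X\in V_{\mathbb C}$. Since $\chi$ has rank at least two, a quadratic form vanishing on its zero set is a multiple of $\chi$. Hence there is a covector $\nu$ with
$$C(X,X',\cdot)=\chi(X,X')\,\nu\qquad\text{for }X,X'\in V_{\mathbb C}.$$
The symmetry of $C$ and the nondegeneracy of $\chi$ give $\nu(X'')X=\nu(X)X''$ for all $X,X''\in V_{\mathbb C}$. Since $m\geq2$, $\nu$ vanishes on $V_{\mathbb C}=U^\perp$.

By (6.1) and (2.1),
$$|C(\epsilon,\epsilon,\cdot)|^2=1,\qquad|C(\epsilon,\eta,\cdot)|^2=\tfrac12\quad\text{for all unit }\eta\in U.$$
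The first covector is a multiple of $\nu$, so it vanishes on $U^\perp$. Hence some unit $\eta\in U$ has $|C(\epsilon,\epsilon,\eta)|=1$. This contradicts the second equality.

We have now identified the Kähler metric. By Theorem B(ii), or by the remark after Corollary 5.1 if $C\equiv0$, the PSK structure is the standard one on every simply connected open set. The domain $D$ is simply connected, so this also proves the global statement. ∎

Macia and Swann [MS] call a PSK Lie group homogeneous when its Kähler form has a left-invariant primitive and its deviance is left-invariant. Both conditions are automatic.

**Corollary 6.1.** *Let $M$ be a connected Lie group with a PSK structure whose Kähler structure is left-invariant. Then $M$ is contractible, its Kähler form has a left-invariant primitive, and $C$ is left-invariant in a suitable unitary frame of $L$.*

*Proof.* By the proof of Theorem C, $M$ is biholomorphic to the convex domain $D$.

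If $C\equiv0$, the Kähler form is a multiple of the Ricci form. A left-invariant frame of the canonical bundle then provides an invariant primitive.

Otherwise, by Theorem B, each left translation lifts uniquely to an automorphism of $(L^{-2},C)$. So the group acts on $L^{-2}$. The orbit of a unit vector is an invariant unitary frame, in which both $C$ and the connection form are left-invariant. By (L), a constant multiple of that form is a primitive of the Kähler form. Since $M$ is contractible, this frame comes from a unitary frame of $L$. ∎

## References

* [AC] D. V. Alekseevsky, V. Cortés, *Classification of stationary compact homogeneous special pseudo-Kähler manifolds of semisimple groups*, Proc. London Math. Soc. 81 (2000).
* [ACD] D. V. Alekseevsky, V. Cortés, C. Devchand, *Special complex manifolds*, J. Geom. Phys. 42 (2002).
* [Ba] S. Banach, *Über homogene Polynome in $(L^2)$*, Studia Math. 7 (1938).
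* [Ca] E. Calabi, *Isometric imbedding of complex manifolds*, Ann. of Math. 58 (1953).
* [Ce] S. Cecotti, *Homogeneous Kähler manifolds and T-algebras in N=2 supergravity and superstrings*, Comm. Math. Phys. 124 (1989).
* [Co] V. Cortés, *Homogeneous special geometry*, Transform. Groups 1 (1996).
* [CH] V. Cortés, K. Hasegawa, *Intrinsic characterization of projective special complex manifolds*, arXiv:2505.04987.
* [dWVP] B. de Wit, A. Van Proeyen, *Special geometry, cubic polynomials and homogeneous quaternionic spaces*, Comm. Math. Phys. 149 (1992); arXiv:hep-th/9112027.
* [Do] J. Dorfmeister, *Simply transitive groups and Kähler structures on homogeneous Siegel domains*, Trans. Amer. Math. Soc. 288 (1985).
* [DN] J. Dorfmeister, K. Nakajima, *The fundamental conjecture for homogeneous Kähler manifolds*, Acta Math. 161 (1988).
* [Fr] D. S. Freed, *Special Kähler manifolds*, Comm. Math. Phys. 203 (1999).
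* [Ha] D. K. Harrison, *A Grothendieck ring of higher degree forms*, J. Algebra 35 (1975).
* [Li] D. Lindemann, *Properties of the moduli set of complete connected projective special real manifolds*, arXiv:1907.06791.
* [Lo] J. Louis, *Differential equations in special Kähler geometry*, arXiv:hep-th/9208051.
* [Lu] Z. Lu, *Gradient estimates of the Yukawa coupling*, arXiv:math/0505584.
* [MS] O. Macia, A. Swann, *The c-map on groups*, Classical Quantum Gravity 37 (2020); arXiv:1908.01736.
* [M] M. Mantegazza, *Construction of projective special Kähler manifolds*, Ann. Mat. Pura Appl. (2021); arXiv:1908.01319.
* [MSa] M. Mantegazza, A. Saha, *The c-map as a functor on certain variations of Hodge structure*, arXiv:2103.05060.
* [Na] K. Nakajima, *Homogeneous Kähler manifolds of non-positive Ricci curvature*, J. Math. Kyoto Univ. 26 (1986).
* [PS] I. I. Pyatetskii-Shapiro, *Automorphic Functions and the Geometry of Classical Domains*, Gordon and Breach, 1969.
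* [Ro] A. Ros, *A characterization of seven compact Kaehler submanifolds by holomorphic pinching*, Ann. of Math. 121 (1985).
* [Sh] W.-X. Shi, *Ricci flow and the uniformization on complete noncompact Kähler manifolds*, J. Differential Geom. 45 (1997).
* [Sp] A. Spiro, *A remark on locally homogeneous Riemannian spaces*, Results Math. 24 (1993).
* [Sn] V. Strassen, *Rank and optimal computation of generic tensors*, Linear Algebra Appl. 52/53 (1983).
* [St] A. Strominger, *Special geometry*, Comm. Math. Phys. 133 (1990).
* [Th] T. Y. Thomas, *Riemann spaces of class one and their characterization*, Acta Math. 67 (1936).
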